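\documentclass[a4paper, 11pt]{article}
\title{Equivariant zeta functions for compact groups and the Jacobian condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{de}{Definition}[section]
\newtheorem{theo}[de]{Theorem}
\newtheorem{prop}[de]{Proposition}
\newtheorem{lem}[de]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[de]{Remark}
\newtheorem{ex}[de]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\AS}{\mathcal{AS}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\jac}{jac}
\newcommand{\step}[1]{\par\medskip\noindent\underline{#1}\par\nopagebreak\smallskip}

\begin{document}

\maketitle

\begin{abstract}
We define equivariant zeta functions for Nash germs invariant under a linear action of a compact Lie group, and prove Denef-Loeser formulae for all such germs. These zeta functions are preserved by every equivariant blow-Nash homeomorphism with bounded Jacobian determinant. We show that the condition on the Jacobian can be dropped if and only if the action has cohomogeneity at most two. In any cohomogeneity, homeomorphisms which are Nash diffeomorphisms off the zero set preserve the zeta functions modulo $u^2-1$, and this is optimal. As an application, we complete the equivariant blow-Nash classification of simple germs invariant under a reflection.
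\end{abstract}
\footnote{Keywords: Nash germs, compact group actions, cohomogeneity, blow-Nash equivalence, zeta functions, simple singularities.\\
{\it Mathematics Subject Classification:} 14B05, 14E18, 14P20, 32S15, 57S15.}

\section{Introduction}

Zeta functions built from spaces of arcs are among the finest tools for telling real singularities apart. S. Koike and A. Parusi\'nski introduced them in \cite{KP1}, with the Euler characteristic as a measure, to study the blow-analytic equivalence of T.-C. Kuo \cite{Kuo}. For Nash germs, G. Fichou \cite{F1} replaced the Euler characteristic by the virtual Poincar\'e polynomial, a polynomial in a variable $u$. The price is a condition on the Jacobian determinant of the equivalence. He points out in \cite{F2} that invariance is lost without this condition, and recovers some invariants by evaluating $u$. J.-B. Campesato \cite{C2} later described the equivalence with the Jacobian condition in terms of arc-analytic homeomorphisms.

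In \cite{P1}, F. Priziac considered germs invariant under a finite linear group $G$. Using the equivariant virtual Poincar\'e series of \cite{F3}, he defined their equivariant zeta functions, and proved that these are preserved by $G$-blow-Nash equivalence via an equivariant blow-Nash isomorphism \cite[Theorem 4.1]{P1}. This theorem has three restrictions. The group is finite, the equivalence comes from modifications on which the action has a prescribed normal form, and the Jacobian multiplicities of these modifications agree.

In this paper we remove the first two restrictions and determine exactly when the third can be removed. Let $G$ be any compact Lie group acting linearly on $\R^d$. We show that the equivariant zeta functions are defined and rational for all invariant germs, and are preserved by all equivariant blow-Nash homeomorphisms with bounded Jacobian (Theorem \ref{inv}). Our main result, Theorem \ref{main}, is that \emph{they are preserved by all equivariant blow-Nash homeomorphisms if and only if $\dim \R^d/G\leq 2$}. The positive half applies in arbitrarily high dimension, for instance to the isotropy representations of symmetric spaces of rank two. It extends the rigidity in two variables discovered by Koike and Parusi\'nski \cite{KP2}.

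We also determine what remains in general. If the homeomorphism is a Nash diffeomorphism off the zero set, as is always assumed in \cite{P1}, then the zeta functions satisfy a congruence modulo $u^2-1$ (Theorem \ref{inv}). For the trivial group this is in substance the invariance proved in \cite{KP1} and \cite{F2}. We show that the modulus is optimal for every $G$. Since the congruence needs no hypothesis on the Jacobian, it passes to fixed subspaces. This settles the cases left open in \cite{P2}: for simple germs invariant under a reflection, the equivariant blow-Nash classification is the equivariant Nash classification (Theorem \ref{simple}).
\\

Section \ref{sechomeo} introduces the equivalence relations and a resolution adapted to them. In section \ref{seczeta} we construct the measure and prove the Denef-Loeser formulae. Section \ref{secjac} contains the two invariance theorems. The optimality of the congruence and the simple germs are treated in section \ref{secex}.

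\section{Equivariant blow-Nash homeomorphisms}\label{sechomeo}

Let $G$ be a compact Lie group, regarded as a real algebraic group, and let $V=\R^d$ be an orthogonal representation of $G$. Its \emph{cohomogeneity} is $\dim V/G$, the least codimension of an orbit. All function germs are germs $(V,0)\to(\R,0)$. We write $a\asymp b$ if $a/b$ lies between two positive constants.

A \emph{blow-Nash homeomorphism} is a germ of semialgebraic homeomorphism $\phi:(V,0)\to(V,0)$ such that $\phi$ and $\phi^{-1}$ are arc-analytic, that is, send analytic arcs to analytic arcs. Its Jacobian determinant $\jac\phi$ is defined on a dense open set.

\begin{de}\label{defeq}
Two invariant Nash germs $f,h$ are \emph{$G$-equivalent via $\phi$} if $\phi$ is an equivariant blow-Nash homeomorphism and $f=h\circ\phi$. The equivalence is \emph{strict} if $\phi$ is a Nash diffeomorphism outside $f^{-1}(0)$.
\end{de}

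\begin{rem}
Analytic arcs lift to real modifications \cite[Theorem 2.3]{KP2}. Hence a $G$-blow-Nash equivalence in the sense of \cite{P1} is a strict $G$-equivalence, and $|\jac\phi|\asymp1$ if it comes from a blow-Nash isomorphism. The normal forms imposed on modifications in \cite{P1} are not assumed in our theorems, and we do not claim them for our examples.
\end{rem}

Recall that a semialgebraic subset $X$ of a compact Nash manifold is an \emph{$\AS$ set} if every analytic arc which lies in $X$ for small $t<0$ also lies in $X$ for small $t>0$ \cite{Pa}. A vector space is regarded as a subset of its projective closure.

\begin{lem}\label{res}
Let $f\neq0$ and $h$ be $G$-equivalent via $\phi$. There are a nonsingular $G$-stable algebraic subset $Y$ of a representation, a $G$-stable open semialgebraic set $M\subset Y$, equivariant linear maps $\sigma,\sigma':Y\to V$ and $F:Y\to\R$, and nonsingular $G$-stable hypersurfaces $D_j\subset Y$, $j\in J$, with normal crossings, such that:
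\begin{enumerate}
\item On $M$ we have $\sigma'=\phi\circ\sigma$ and $F=f\circ\sigma=h\circ\sigma'$. The map $\sigma|_M$ is proper onto a ball, and $S:=M\cap\sigma^{-1}(0)$ is a compact $\AS$ set.
\item Up to units, $F$, $\jac\sigma$, $\jac\sigma'$ are locally monomials in equations of the $D_j$, with constant exponents $N_j$, $\nu_j-1$, $\nu'_j-1$. The components of $\sigma$ generate a locally principal monomial ideal, and so do those of $\sigma'$.
\item There is a polynomial $q\neq0$ on $V$, vanishing on all $\sigma(D_j)$, such that $\sigma|_M$ is injective over $\{q\neq0\}$ and every analytic arc at $0$ not contained in $\{q=0\}$ lifts to $M$. The same holds for $\sigma'$.
\item If the equivalence is strict, then $N_j>0$ whenever $D_j$ meets $S$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Gamma\subset V\times V\times\R$ be the graph of $(\phi,f)$ over a small open ball $B$, and let $\sigma,\sigma',F$ be the three projections. Normalize the Zariski closure of $\Gamma$, resolve its singularities, and principalize the product of the five ideals in 2. These operations are functorial, hence equivariant \cite[Chapter 3]{Ko}. We obtain a projective birational map $\pi$ from a nonsingular $G$-variety $Y$, which we embed in a representation with $\sigma,\sigma',F$ among the coordinates. Each blowing-up of the principalization, including those with divisorial centre, gives a nonsingular $G$-stable divisor. Splitting these divisors according to the multiplicities gives the $D_j$.

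As $\phi$ is arc-analytic, $\Gamma$ is closed and arc-symmetric in $B\times V\times\R$. So a connected component of $\pi^{-1}(B\times V\times\R)$ in which $\pi^{-1}(\Gamma)$ has an interior point is contained in $\pi^{-1}(\Gamma)$. Let $M$ be the union of these components. Then $S$ is a union of connected components of the compact algebraic set $\pi^{-1}(0)$, and 1 and 2 hold. For 3, let $q$ vanish also on the projection of the locus over which $\pi$ is not an isomorphism.

In the strict case $\Gamma\setminus\{F=0\}$ is a Nash manifold. It lifts to nonsingular points of the normalization (Artin-Mazur, see \cite[\S 8.4]{BCR}), where the five ideals are trivial. No later centre meets this lift, so $M\cap D_j\subset\{F=0\}$ for all $j$.
\end{proof}

\section{Equivariant zeta functions for a compact group}\label{seczeta}

\subsection{Equivariant virtual Poincar\'e series}

The virtual Poincar\'e polynomial $\beta(X)\in\Z[u]$ of $\AS$ sets is additive, multiplicative and invariant under bijections with $\AS$ graph. It has degree $\dim X$ and positive leading coefficient. On compact Nash manifolds it is the Poincar\'e polynomial modulo $2$ (\cite{F1}, \cite{MP}). We also use the fact that the image of an $\AS$ set under a regular map is $\AS$ if all nonempty fibres have odd Euler characteristic with compact supports \cite[Theorem 4.3]{Pa}.

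A \emph{$G$-$\AS$ set} is a $G$-stable $\AS$ subset of a representation.

\begin{prop}\label{measure}
One can attach to each $G$-$\AS$ set $X$ a series $\beta^G(X)\in\Z((u^{-1}))$ so that:
\begin{enumerate}
\item $\beta^G$ is additive and invariant under equivariant bijections with $\AS$ graph;
\item $\beta^G(X)=\sum_i\dim H^i_G(X;\Z_2)\,u^{n-i}$ if $X$ is a compact Nash manifold of dimension $n$;
\item if $X\neq\emptyset$, then $\beta^G(X)$ has degree $\dim X$ and positive leading coefficient;
\item if $X\subset V_1\times V_2$ and the nonempty fibres of the projection $X\to V_1$ are affine subspaces of $V_2$ of dimension $e$, then the image $X'$ is $\AS$ and $\beta^G(X)=u^e\beta^G(X')$.
\end{enumerate}
\end{prop}

\begin{proof}
Embed $G$ in $O(m)$, and let $\mathrm{St}_r$ be the Stiefel manifold of orthonormal $m$-frames in $\R^{m+r}$. It is $(r-1)$-connected and $G$ acts freely on it. For $X\subset V_1$, put $X_r:=(X\times \mathrm{St}_r)/G$. This is a subset of the compact Nash manifold $(\PP(V_1\oplus\R)\times \mathrm{St}_r)/G$. It is $\AS$ because analytic arcs lift along the quotient map, which is a submersion. Define
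$$\beta^G(X):=\lim_{r\to\infty}u^{-\dim \mathrm{St}_r/G}\,\beta(X_r),$$
meaning that each coefficient is eventually constant.

If $X$ is a compact Nash manifold, Poincar\'e duality on $X_r$ shows that the limit exists and is given by 2. In general, resolve equivariantly the projective Zariski closure of $X$. In each connected component of dimension $\dim X$ of the resolution, either the preimage of $X$ or its complement has smaller dimension. So, outside $G$-$\AS$ sets of smaller dimension, $X$ is isomorphic to a $G$-stable union of components. The limit therefore exists by induction on $\dim X$. Properties 1 and 3 pass from $\beta$ to the limit.

In 4, the set $X'$ is $\AS$ since affine spaces have odd Euler characteristic. Embed the vector bundle $(V_2\times \mathrm{St}_r)/G$ in a trivial bundle with fibre $\R^N$. By approximation and averaging, the embedding may be given by a polynomial map $\mathrm{St}_r\to\mathrm{Hom}(V_2,\R^N)$. Then $X_r$ becomes an $\AS$ subset of $X'_r\times\R^N$ with affine fibres. The points of $X'_r$ whose fibre projects onto a given coordinate $e$-plane form an $\AS$ set, because this means that the fibre meets $e+1$ given affine subspaces. Over this set, $X_r$ is in $\AS$ bijection with a product by $\R^e$. These sets cover $X'_r$, so $\beta(X_r)=u^e\beta(X'_r)$.
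\end{proof}

\begin{rem}
The quotients $X_r$ are those of Priziac (\cite{P3} for finite groups, \cite{P4} for compact groups). The series of \cite{P3} is a different one, as it does not encode the dimension. For finite $G$, Poincar\'e duality and the induction above show that $\beta^G$ is the series of \cite{F3} used in \cite{P1}.
\end{rem}

Let $\Lambda_G$ be the $\Z[u^{\pm1}]$-module generated by the values of $\beta^G$. For a compact manifold $X$, the ring $H^*_G(X;\Z_2)$ is a finite module over $H^*(BU(m);\Z_2)$ \cite{Q}. Hence $\prod_{i=1}^m(u^{2i}-1)\,\Lambda_G\subset\Z[u^{\pm1}]$, and $\Lambda_G$ is finitely generated. If $G$ has order $1$ or $2$, it is generated by the value on a point, which is $1$ or $u/(u-1)$ respectively.

\subsection{Equivariant zeta functions}

Let $\LL_n\cong V^n$ be the space of $n$-jets of arcs at $0\in V$. For an invariant Nash germ $f$, consider the $G$-$\AS$ sets
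$$A_n(f):=\{\gamma\in\LL_n \mid \ord f\circ\gamma=n\},\qquad A_n^\pm(f):=\{\gamma\in\LL_n\mid f\circ\gamma=\pm t^n+\cdots\}.$$
Following \cite{P1}, we put
$$Z^G_f(u,T):=\sum_{n\geq1}\beta^G(A_n(f))u^{-nd}T^n,\qquad Z^{G,\pm}_f(u,T):=\sum_{n\geq1}\beta^G(A^\pm_n(f))u^{-nd}T^n.$$

\subsection{Denef-Loeser formulae}

Keep the notation of Lemma \ref{res}. For $I\subset J$, let $S_I$ be the set of points of $S$ which lie on $D_j$ exactly for $j\in I$. Note that $S_\emptyset$ is empty. Let $U_I$ be the set of $(x,(v_i)_{i\in I})$ where $x\in S_I$ and $v_i\in T_xY$ is a nonzero vector orthogonal to $D_i$. By Proposition \ref{measure},
\begin{equation}\label{torus}
\beta^G(U_I)=(u-1)^{|I|}\beta^G(S_I).
\end{equation}
Write $F=a\prod_{i\in I}\xi_i^{N_i}$ near $x$, with $\xi_i$ an equation of $D_i$. The function $F_I:=a(x)\prod d\xi_i(v_i)^{N_i}$ on $U_I$ does not depend on the $\xi_i$, so it is invariant. Put $U_I^\pm:=\{F_I=\pm1\}$.

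\begin{prop}\label{DL}
We have
$$Z^G_f(u,T)=\sum_{I\subset J}\beta^G(U_I)\prod_{i\in I}\frac{u^{-\nu_i}T^{N_i}}{1-u^{-\nu_i}T^{N_i}},$$
and the same formula holds for $Z_f^{G,\pm}$ with $U_I^\pm$ in place of $U_I$. The zeta functions of $h$ are obtained by replacing $\nu_i$ with $\nu'_i$.
\end{prop}

Taking $\phi=\mathrm{id}$, we see that the zeta functions of every invariant Nash germ are rational.

\begin{proof}
We follow the change of variables of \cite[Lemma 3.4]{DL}, extended in \cite{C1} to generically injective maps. For $k\in\Z_{>0}^I$, let $C_{I,k}$ be the set of $l$-jets on $M$ with origin in $S_I$ and contact $k_i$ with $D_i$ for $i\in I$. Put $e:=\sum k_i(\nu_i-1)$, and take $l\geq 2e+\max k_i$.

\step{(i) Jets on $M$}
The leading coefficients of the $\xi_i\circ\gamma$ define an equivariant map $C_{I,k}\to U_I$. Fix a point of $U_I$ and choose the coefficients of $\gamma$ one at a time. The coefficient of $t^j$ ranges over an affine space of dimension $d-\#\{i\mid k_i\geq j\}$. Applying Proposition \ref{measure} $l$ times gives $\beta^G(C_{I,k})=\beta^G(U_I)u^{ld-\sum k_i}$.

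\step{(ii) Their images}
Let $\gamma$ be an analytic arc with jet in $C_{I,k}$, so that $\ord\jac\sigma(\gamma)=e$. By Hensel's lemma, each analytic arc congruent to $\sigma\circ\gamma$ modulo $t^{l+1}$ has a lift $\gamma'\equiv\gamma$ modulo $t^{l+1-e}$. There is no other lift to $M$. Indeed, $\sigma$ is a local diffeomorphism at $\gamma'(t)$ for small $t\neq0$, so a second preimage would contradict injectivity over $\{q\neq0\}$.

Since $2(l+1-e)>l$, the fibre through $\gamma$ of the map induced by $\sigma$ on $l$-jets thus consists of the jets $\gamma+t^{l+1-e}\eta$, where $\eta$ is tangent to $Y$ along $\gamma$ and $d\sigma(\eta)\equiv0$ modulo $t^e$. This is an affine space of dimension $e$, contained in $C_{I,k}$. Hence the sets $\sigma(C_{I,k})\subset\LL_l$ are disjoint $G$-$\AS$ sets, and
$$u^{-ld}\beta^G(\sigma(C_{I,k}))=\beta^G(U_I)\,u^{-\sum k_i\nu_i}.$$
On $\sigma(C_{I,k})$ the germ $f$ has order $\sum k_iN_i$, and its leading coefficient is given by $F_I$. The same computation applies over $U_I^\pm$.

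\step{(iii) The remaining jets}
Fix $b$ and let $l$ be large. A jet of $\LL_l$ which lies in no $\sigma(C_{I,k})$ with $\max k_i\leq b$ has a representative whose lift has contact $>b$ with some $D_j$. So it satisfies $\ord q\circ\gamma>b$. We may assume that $q$ is monic of degree $a$ in the last coordinate. Once the other coordinates of $\gamma$ are fixed, the last one agrees with a Puiseux root of $q$ to order $>b/a$. The remaining jets therefore have codimension at least $\lfloor b/a\rfloor$.

By property 3 of $\beta^G$, their contribution tends to $0$ in $\Z((u^{-1}))$ as $b\to\infty$. So the coefficient of $T^n$ in $Z_f^G$ is
\begin{equation}\label{coef}
\sum_{I}\ \sum_{k\,:\,\sum k_iN_i=n}\beta^G(U_I)\,u^{-\sum k_i\nu_i},
\end{equation}
and similarly with signs. This proves the formulae for $f$. For $h$, use $\sigma'$.
\end{proof}

\section{Equivariant zeta functions and the Jacobian condition}\label{secjac}

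\begin{theo}\label{inv}
Let $f$ and $h$ be invariant Nash germs, $G$-equivalent via $\phi$.
\begin{enumerate}
\item If $\jac\phi$ is bounded, or bounded away from $0$, then $Z_f^G=Z_h^G$ and $Z_f^{G,\pm}=Z_h^{G,\pm}$.
\item If the equivalence is strict, then
$$Z_f^G-Z_h^G\in(u-1)(u^2-1)\Lambda_G[[T]],\qquad Z_f^{G,\pm}-Z_h^{G,\pm}\in(u^2-1)\Lambda_G[[T]].$$
\end{enumerate}
\end{theo}

\begin{proof}
We may assume $f\neq0$ and discard the $D_j$ which miss $S$. On $M$, the function $(\jac\phi)\circ\sigma$ is locally a unit times $\prod\xi_j^{\nu'_j-\nu_j}$.

For 1, we may suppose by symmetry that $\jac\phi$ is bounded, so $\nu'_j\geq\nu_j$. We compare total volumes, as in \cite{FKP} and \cite{C1}. The proof of Proposition \ref{DL}, applied to the whole of $\LL_l$, gives
$$\sum_{I,k}\beta^G(U_I)u^{-\sum k_i\nu_i}=\beta^G(\mathrm{point})=\sum_{I,k}\beta^G(U_I)u^{-\sum k_i\nu'_i}.$$
In the difference of the two sums, each nonzero term has positive leading coefficient. So all terms vanish, $\nu'_j=\nu_j$ for all $j$, and Proposition \ref{DL} concludes.

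For 2, the sums (\ref{coef}) are finite, since all $N_j$ are positive. As observed in \cite{KP1}, the Jacobian of a homeomorphism does not change sign, so $\nu'_j\equiv\nu_j$ modulo $2$. Hence $u^2-1$ divides $u^{-\sum k_i\nu_i}-u^{-\sum k_i\nu'_i}$. The additional factor $u-1$ comes from (\ref{torus}).
\end{proof}

\begin{theo}\label{main}
For a representation $V$ of a compact Lie group $G$, the following are equivalent:
\begin{enumerate}
\item $V$ has cohomogeneity at most $2$;
\item any two $G$-equivalent invariant Nash germs on $V$ have the same $Z^G$ and the same $Z^{G,\pm}$;
\item any two strictly $G$-equivalent invariant polynomials with an isolated zero have the same $Z^G$.
\end{enumerate}
\end{theo}

It is clear that 2 implies 3. Theorem \ref{inv} and Proposition \ref{rigid} show that 1 implies 2, and Proposition \ref{flex} shows that 3 implies 1.

\subsection{Cohomogeneity at most two}

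\begin{prop}\label{rigid}
If $V$ has cohomogeneity at most $2$, and $f\neq0$ and $h$ are $G$-equivalent via $\phi$, then $|\jac\phi|\asymp1$.
\end{prop}

For the plane without a group, see \cite{KP2}. We work on a plane which meets all orbits. The difficulty is that $\phi$ need not preserve this plane, and only induces a map on its quotient by a finite group.

\begin{proof}
We may replace $G$ by its identity component. Replacing $V$ by $V\oplus\R$ and $\phi$ by $\phi\times\mathrm{id}$ if necessary, we may assume that the cohomogeneity is $2$. The following description of such actions is classical (\cite{Mu}, \cite{Da}, \cite{PT}).
\begin{itemize}
\item There is a plane $\Sigma\cong\mathbb{C}$ which meets each orbit orthogonally, along an orbit of a finite group $W\subset O(\Sigma)$.
\item If the action is nontrivial, $W$ is dihedral of order $2g$, $g\geq1$. Its basic invariants $|\zeta|^2$ and $\mathrm{Re}\,\zeta^g$ extend to a polynomial map $p:V\to\R^2$ whose nonempty fibres are the orbits. For the trivial action we put $g=0$ and $p=\mathrm{id}$.
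\item If $B$ lies in a chamber of $W$, the volume of $G\cdot B$ is a constant times $\int_B|\vartheta|$, where $\vartheta=\prod\ell^{m_\ell}$. Here $\ell$ runs over linear equations of the mirrors of $W$, and $m_\ell>0$ is the drop in the dimension of the orbits along the mirror.
\end{itemize}
The germs $f$ and $h$ have the same multiplicity $m$, since this is their least order along an arc. Let $f_m,h_m$ be their initial forms on $\Sigma$.

\step{(i) Local lifts}
A \emph{model} is a nonempty $W$-equivariant sequence $\pi:N\to\Sigma$ of blowings-up of real points over $0$. We identify exceptional curves with their strict transforms, and call $E_1$ the first one. A \emph{lift} of $\phi$ at $y\in N$ is an analytic germ $\lambda:(N,y)\to\Sigma$ such that $p\circ\lambda=p\circ\phi\circ\pi$. By analyticity, two lifts at $y$ differ by an element of $W$.

On a sufficiently high model, lifts exist at all points. Indeed, a semialgebraic arc-analytic function becomes Nash after blowings-up with nonsingular centres \cite{BM}. So we may assume that $(P_1,P_2):=p\circ\phi\circ\pi$ is Nash, which suffices if $g=0$. Otherwise we also arrange that $P_1$ and $P_1^g-P_2^2$ have normal crossings. Being nonnegative, they are locally squares $r^2$ and $s^2$. The quotient $(P_2+is)/r^g$ has modulus $1$ and a monomial denominator, so it is analytic. The product of $r$ by a $g$-th root of this quotient is a lift.

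The same holds for $\phi^{-1}$. Off the origin, a lift of $\phi$ followed by a lift of $\phi^{-1}$ is an element of $W$. So lifts are local isomorphisms there. They send mirrors to mirrors with the same $m_\ell$, because $\phi$ preserves the dimension of orbits.

Any model $\pi':N'\to\Sigma$ is the blowing-up of a $W$-invariant ideal. The pull-backs of this ideal by the lifts glue, and we can principalize them by blowing up $N$ further. Every lift then has the form $\pi'\circ\mu$ with $\mu$ analytic. We call $\mu$ a lift \emph{to $N'$}.

\step{(ii) Corresponding curves}
Let $E$ be an exceptional curve of $N$. Choose a model $N'$ with lifts $\mu'$ of $\phi^{-1}$ to $N$, and then a model $N''$ above $N$ with lifts $\mu$ of $\phi$ to $N'$. Up to $W$, the map $\mu'\circ\mu$ is the projection $N''\to N$. Therefore $\mu$ is a local isomorphism at all but finitely many points of $E$. Moreover, at \emph{every} point of $E$ it restricts to a local diffeomorphism of $E$ onto an exceptional curve $E'$. As $E$ is connected, the $W$-orbit of $E'$ is well defined. We say that $E$ \emph{corresponds} to $E'$.

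Exchanging $\phi$ and $\phi^{-1}$, we see that this is a bijection between $W$-orbits of exceptional curves, taken over all models. We also see that the lifts induce a homeomorphism $E/W_E\cong E'/W_{E'}$, where $W_E$ denotes the stabilizer.

Let $\omega\neq0$ be a meromorphic function on a model, and let $(\xi,\eta)$ be coordinates at $y\in E$ with $E=\{\xi=0\}$. Write $v_E(\omega)$ for the order of $\omega$ along $E$, and $o_y(\omega)$ for the order at $y$ of $(\xi^{-v_E(\omega)}\omega)|_E$. For a pluricanonical form $\omega=\omega_0\,(\frac{d\xi}{\xi}\wedge d\eta)^{\otimes2}$, define these numbers using $\omega_0$. If $-a_E$ is the self-intersection of the complexification of $E$, put
$$c_E(\omega):=a_Ev_E(\omega)-\sum_{y\in E}o_y(\omega),$$
where the sum runs over the real points. Blowing up $y$ adds $1$ to $a_E$ and $v_E(\omega)$ to $o_y(\omega)$. So $c_E(\omega)$ does not depend on the model.

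\step{(iii) The first curve}
We claim that \emph{$E_1$ corresponds to $E_1$ if $g\geq3$, or if $f_m$ and $h_m$ are both definite}. Suppose that $E_1$ corresponds to a curve $E'\neq E_1$. Then $E'$ lies over one direction $\theta\in\PP(\Sigma)$. Consequently, for every $v\in V\setminus\{0\}$, the tangent direction of the arc $\phi(tv)$ belongs to the orbit $G\cdot\theta\subset\PP(V)$, which has dimension at most $d-2$.

Since $v_{E'}(h)=v_{E_1}(f)=m$, we have $h_m(\theta)\neq0$. So $h$ is a unit times an $m$-th power near each point of $E'$, and the same is then true of $f$ near each point of $E_1$. Thus $m$ divides every $o_y(f)$, $y\in E_1$, and hence the multiplicity of every real root of $f_m$. So $f_m$ is definite or is, up to sign, the $m$-th power of a linear form. The second case is impossible if $g\geq3$, as $W$ then preserves no line. By symmetry the same applies to $h_m$. We may therefore assume that both forms are definite.

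Then $|\phi(x)|\asymp|x|$ on $V$. On the manifold $M$ of Lemma \ref{res}, the components of $\sigma$ and those of $\sigma'$ thus generate the same invertible ideal. Hence the analytic maps $[\sigma],[\sigma']:M\to\PP(V)$ pull the tautological line bundle back to isomorphic bundles.

The lift of a generic line $t\mapsto tv$ starts on a divisor along which this ideal has multiplicity one, at a point where $[\sigma]=[v]$. So some connected component $D\subset S$ of such a divisor has an image $[\sigma](D)$ with nonempty interior. At a generic point of $D$, the map from $M$ to the blowing-up of $0\in V$ is a local diffeomorphism. Since $\sigma$ is generically injective, $[\sigma]|_D$ has degree $1$ modulo $2$. This degree is the value on the compact manifold $D$ of the class $w_1^{d-1}$ of the pulled-back bundle. So $[\sigma']|_D$ has odd degree too.

However, a nonempty open subset of $D$ consists of origins of lifts of lines, and $[\sigma']$ maps it into $G\cdot\theta$. By analyticity, $[\sigma']|_D$ has rank at most $d-2$ everywhere. This contradiction proves the claim.

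\step{(iv) Comparison of the numbers $c_E$}
If $E\neq E_1$, the group $W_E$ fixes the point where $E$ meets the chain of curves joining it to $E_1$. So it acts on the circle $E$ trivially or through one reflection, according as $E/W_E$ is a circle or an interval. This is also true for $E_1$ if $g\leq2$. Together with (iii), this shows that for all corresponding curves the two maps
$$E\longrightarrow E/W_E\cong E'/W_{E'}\longleftarrow E'$$
have fibres of the same cardinality over each point.

Let $\omega$ be a $W$-invariant function or form on the target. The local pull-backs $\lambda^*\omega$ glue. For $y\in E$, choose a lift $\mu$ which maps $E$ to $E'$, and coordinates $(\xi',\eta')$ at $\mu(y)$ as above. By (ii), $\xi'\circ\mu$ has order $1$ along $E$, and $\eta'\circ\mu$ restricts to a coordinate on $E$. In particular, the quotient of $\mu^*(\frac{d\xi'}{\xi'}\wedge d\eta')$ by $\frac{d\xi}{\xi}\wedge d\eta$ restricts to a unit on $E$. For functions and forms alike, we get
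$$v_E(\lambda^*\omega)=v_{E'}(\omega),\qquad o_y(\lambda^*\omega)=o_{\mu(y)}(\omega)+o_y(\xi'\circ\mu)\,v_{E'}(\omega).$$
Here $o_y(\xi'\circ\mu)=0$ for all but finitely many $y$. Summing over $y$ gives an integer $\delta_E$, independent of $\omega$, such that
\begin{equation}\label{delta}
c_E(\lambda^*\omega)=c_{E'}(\omega)+\delta_E\,v_{E'}(\omega).
\end{equation}

We shall use the following fact twice.
\begin{itemize}
\item[$(*)$] Suppose that a function is locally a unit times a Laurent monomial in equations of the exceptional curves of a model, and that all its numbers $c_E$ vanish. Then it is a unit.
\end{itemize}
Indeed, the vector of its orders $v_E$ lies in the kernel of the intersection matrix, which is negative definite.

The complex divisor of $f\circ\pi$ has degree $0$ on $E$, and the exceptional curves meet only at real points. So $c_E(f)$ counts the nonreal intersections of $E$ with the complex strict transform of $\{f=0\}$. Hence $0\leq c_E(f)\leq m\leq v_E(f)$. If $E\neq E_1$ and $c_E(f)>0$, then $E$ lies over a real root of $f_m$, and $v_E(f)>m$. There are thus two cases:
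\begin{itemize}
\item if $f_m$ is not definite, then $0\leq c_E(f)<v_E(f)$ for all $E$;
\item if $f_m$ is definite, then $c_{E_1}(f)=v_{E_1}(f)=m$, and $c_E(f)=0$ for $E\neq E_1$.
\end{itemize}
The same holds for $h$. Now take $\omega=h$ in (\ref{delta}). If neither initial form is definite, we get $\delta_E=0$ for all $E$. If both are, (iii) gives the same conclusion. Suppose that only one is, say $f_m$. Then $c_{E'}(h)$ is a multiple of $v_{E'}(h)$ for all $E'$, so it vanishes. Moreover $h$ has an isolated zero, as $f$ does. Applying $(*)$ on a model where $h$ has normal crossings contradicts $h(0)=0$. Thus $\delta_E=0$ in all cases.

\step{(v) Conclusion}
Let $\Omega:=\vartheta^2(dx_1\wedge dx_2)^{\otimes2}$, a $W$-invariant form on $\Sigma$. We have $c_E(\vartheta)=0$, because $\vartheta$ is a product of real linear forms. The adjunction formula $K_N\cdot E=a_E-2$ then gives $c_E(\Omega)=4$ for every $E$. By (\ref{delta}), all numbers $c_E$ of the function $Q:=\lambda^*\Omega/\pi^*\Omega$ vanish. By (i), $Q$ is a unit off the exceptional curves. On a model where $\lambda^*\Omega$ and $\pi^*\Omega$ have simultaneous normal crossings, $(*)$ shows that $Q$ is a unit everywhere.

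Finally, the formula for the volume of $G\cdot B$ gives $(\jac\phi)^2\circ\pi=Q$ on a dense open set. As $\jac\phi$ is $G$-invariant and $\Sigma$ meets every orbit, $|\jac\phi|\asymp1$.
\end{proof}

\subsection{Cohomogeneity at least three}

Suppose that $V$ has cohomogeneity at least $3$, and put $\tau:=|x|^2$. The invariant homogeneous polynomials of even degree, divided by suitable powers of $\tau$, define a map on $\PP(V)$ of generic rank at least $2$. By Sard's theorem, there are two such functions $y,z$ for which $(0,0)$ is a regular value of $(y,z):\PP(V)\to\R^2$ and is attained. We regard them as functions of degree $0$ on $V\setminus\{0\}$. Put
$$\alpha(z):=z^2+\tau^4,\quad f:=\tau^k\left(y^2\alpha(z)^2+\tau^8\alpha(z)\right),\quad h:=\tau^k\left(y^2\alpha(z)^2+\tau^8\alpha(z-\tau)\right),$$
where $k>12$ is so large that $f$ and $h$ are polynomials. They are invariant and vanish only at $0$.

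\begin{prop}\label{flex}
The germs $f$ and $h$ are strictly $G$-equivalent, but $Z^G_f\neq Z^G_h$ and $Z^{G,+}_f\neq Z^{G,+}_h$.
\end{prop}

Say that a function on a punctured neighbourhood of $0$ is \emph{analytic along arcs} if its composition with every nonconstant analytic arc at $0$ extends analytically to $t=0$. A bounded quotient of two such functions, with nonvanishing denominator, is again analytic along arcs.

\begin{lem}\label{approx}
Let $w$ be semialgebraic. If for every $j$ we can write $w=w_j+O(|x|^j)$ with $w_j$ analytic along arcs, then $w$ is analytic along arcs.
\end{lem}

\begin{proof}
Along an arc, $w$ has convergent Puiseux expansions for $t>0$ and for $t<0$. By hypothesis, they are one and the same power series.
\end{proof}

We will apply the lemma to the successive approximations of the fixed point of a contraction with ratio $O(|x|)$.

\begin{proof}[Proof of Proposition \ref{flex}]
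The idea is to translate $z$ by $\tau$ where $s:=y\alpha(z)$ is very small, while keeping $s$ fixed. Let $K$ be a large integer. Implied constants may depend on $K$, but exponents denoted by $C$ do not.

\step{(i) A family of plane maps}
For the moment, treat $\tau>0$, $y$ and $z$ as independent variables. Put
$$\Xi:=\frac{z^2}{\tau}+\frac{s^2}{\tau^9},\qquad\chi:=\frac1{1+\Xi^K},\qquad z':=z+\tau\chi,\qquad y':=\frac{s}{\alpha(z')}.$$
For fixed $s$, we have $\tau\,\partial_z\chi=O(\tau^{1/2})$. So $(y,z)\mapsto(y',z')$ is a Nash diffeomorphism of $\R^2$ for small $\tau$. To invert it, one computes $s=y'\alpha(z')$ and solves $z=z'-\tau\chi$ by contraction. Write this map as $\mathrm{id}+e^+$ and its inverse as $\mathrm{id}+e^-$. On bounded subsets of $\R^2$, the derivatives of order at most $2$ of $e^\pm$ in all three variables are $O(\tau^{-C})$.

The numbers $|z|$, $|y|$, $|y'|$ are at most $(\tau\Xi)^{1/2}$. For bounded $z$, we also have
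$$|y'-y|=\frac{|s|\,|\alpha(z)-\alpha(z')|}{\alpha(z)\alpha(z')}=O\left(\tau^{-3}\chi\min(|y|,|y'|)\right).$$
If $\Xi\leq\tau^{-1/2}$, then $y,z,y',z'$ are all $O(\tau^{1/4})$. Otherwise $\chi\leq\tau^{K/2}$. Hence, on bounded sets, both $e=e^+(\tau,y,z)$ and $e=e^-(\tau,y,z)$ satisfy
\begin{equation}\label{small}
|e|=O(\tau^{1/4}),\qquad |e|\,(|e|+|y|+|z|)^K=O(\tau^{K/4}).
\end{equation}

\step{(ii) Transfer to $V$}
Let $\Delta$ be $\tau$ times the Gram matrix of the gradients $\nabla y,\nabla z$. Define two vector fields by
$$(X_1,X_2):=\frac{\tau\,(\nabla y,\nabla z)\,\mathrm{adj}(\Delta)}{\det\Delta+(y^2+z^2)^K}.$$
They are regular on $V\setminus\{0\}$, equivariant, homogeneous of degree $1$ and tangent to the spheres. The matrix of $(dy,dz)$ on them is the identity up to $O((y^2+z^2)^K)$.

Let $P(x,e)$ be the Taylor polynomial of degree $K$ in $e=(e_1,e_2)$ of the time-one flow of $e_1X_1+e_2X_2$ starting at $x$. Its coefficients are regular on $V\setminus\{0\}$, equivariant and homogeneous of degree $1$. Comparison with the flow gives, for small $e$,
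\begin{equation}\label{flow}
\begin{gathered}
\tau(P(x,e))=\tau\,(1+O(|e|^{K+1})),\qquad P(P(x,e),-e)=x+O(|x||e|^{K+1}),\\
(y,z)(P(x,e))=(y,z)+e+O\left(|e|(|e|+|y|+|z|)^K\right).
\end{gathered}
\end{equation}
Put $\theta^\pm(x):=P\left(x,e^\pm(\tau(x),y(x),z(x))\right)$ and $\theta^\pm(0):=0$. These maps are equivariant, semialgebraic and Nash off $0$, and $\theta^\pm(x)=x+o(|x|)$. They are arc-analytic; for $\theta^-$ this uses Lemma \ref{approx}.

Call a function \emph{negligible} if it and its first derivatives are $O(|x|^{j})$, where $j\to\infty$ with $K$. By Taylor's formula, a function which is $O(\tau^{K/4-C})$ and has second derivatives $O(\tau^{-C})$ is negligible. It follows from (\ref{small}) and (\ref{flow}) that
\begin{equation}\label{negl}
\theta^-\circ\theta^+-\mathrm{id},\qquad\theta^+\circ\theta^--\mathrm{id},\qquad h\circ\theta^+-\tau^k\left(s^2+\tau^8\alpha(z+\tau\chi-\tau)\right)
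\end{equation}
are negligible.

So, for large $K$, each of the two compositions is a $C^1$ map $\mathrm{id}+\eta$ with $d\eta=O(|x|)$. It is invertible, and its inverse is the limit of the iteration $x_{j+1}=x-\eta(x_j)$. This inverse is Nash off $0$, and arc-analytic by Lemma \ref{approx}. Hence $\theta^+$ is a blow-Nash homeomorphism, with inverse $(\theta^-\circ\theta^+)^{-1}\circ\theta^-$, and it is a Nash diffeomorphism off $0$.

\step{(iii) A radial correction}
Write $h\circ\theta^+=(1+\varepsilon)f$. Since $f=\tau^k(\tau^9\Xi+\tau^{12})$, (\ref{negl}) shows that, up to a negligible function,
$$\varepsilon=\frac{\tau(1-\chi)^2}{\Xi+\tau^3}-\frac{2z(1-\chi)}{\Xi+\tau^3}.$$
Both terms are $O(|x|)$, because $1-\chi\leq\Xi^{1/2}$ and $|z|\leq(\tau\Xi)^{1/2}$. Let $\mathcal{E}$ be the Euler vector field. As $\Xi$ is a sum of nonnegative homogeneous functions, $\mathcal{E}\Xi=O(\Xi)$. So each factor $w$ in these two terms satisfies $\mathcal{E}w=O(|w|)$. For large $K$, both $\varepsilon$ and $\mathcal{E}\varepsilon$ are therefore $O(|x|)$.

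The homogeneous components $f_j$ of $f$ are nonnegative. Thus $b:=(f_j/f)_j$ takes its values in a simplex, and $\mathcal{E}b$ is bounded. The equation $f(\rho x)=(1+\varepsilon)f(x)$ reads $\sum b_j\rho^j=1+\varepsilon$. Its positive solution is a Nash function of $(b,\varepsilon)$ near the product of the simplex with $\{0\}$, equal to $1$ on this product. Hence $\rho(x)$ is invariant, Nash off $0$ and analytic along arcs, and $\rho-1$ and $\mathcal{E}\rho$ are $O(|x|)$.

The map $\psi(x):=\rho(x)x$ preserves each ray, and has derivative $1+O(|x|)$ along it. So it is a homeomorphism, and a Nash diffeomorphism off $0$. Its inverse is obtained by contraction along the rays, and is arc-analytic by Lemma \ref{approx}. Since $f\circ\psi=h\circ\theta^+$, the germs are strictly $G$-equivalent via $\theta^+\circ\psi^{-1}$.

\step{(iv) The zeta functions}
Let $n:=2k+24$. Along an arc of order at least $2$, both germs have order at least $4k>n$. Consider an arc $\gamma=tv(t)$ with $v(0)\neq0$, so that $\ord\tau=2$. Both $f/\tau^k$ and $h/\tau^k$ are sums of squares, one of which is $\tau^{12}$. Therefore
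\begin{align*}
\ord f\circ\gamma=n&\iff \ord z\geq4\ \text{ and }\ \ord y\geq4,\\
\ord h\circ\gamma=n&\iff \ord(z-\tau)\geq4\ \text{ and }\ \ord y\geq8.
\end{align*}
Indeed, $y\alpha(z)$ must have order at least $12$, and $\alpha(z)$ has order $8$ in the first case and $4$ in the second.

Since $(0,0)$ is an attained regular value of $(y,z)$, these equations can be solved successively for the coefficients of $v(t)$, and they are independent. So $A_n(f)$ and $A_n(h)$ are nonempty, of codimensions $8$ and $12$ in $\LL_n$. Rescaling $t$ shows that $A^+_n(f)$ and $A^+_n(h)$ have codimensions $9$ and $13$. We conclude by property 3 of Proposition \ref{measure}.
\end{proof}

\section{Examples}\label{secex}

We first show that the congruences of Theorem \ref{inv} cannot be improved.

\begin{ex}\label{sharp}
Let $X$ be any $G$-stable algebraic subset of a representation $V_1$. It is the zero set of an invariant polynomial $b\geq0$. Let $V=\R^3\oplus V_1$, with coordinates $(x,y,z,w)$ and the trivial action on $\R^3$. Choose an odd integer $n\geq13$ larger than $\deg b$, and put
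$$\alpha(z):=z^2+x^4,\quad s:=y\alpha(z),\quad R:=x^{n-1}z-x^nb(w/x),\quad f:=s^2+R,\quad h:=f-x^n.$$

Define $\phi$ to be the identity for $x=0$. For $x\neq0$, let $\phi(x,y,z,w):=(x,y',z',w)$, where
$$\chi:=\frac{x^{12}}{x^{12}+s^2},\qquad z':=z+x\chi,\qquad s':=s\sqrt{1+x^{n-12}\chi},\qquad y':=\frac{s'}{\alpha(z')}.$$
Then $s'^2=s^2+x^n(1-\chi)$, so $h\circ\phi=f$. For small $x\neq0$, the map $s\mapsto s'$ is a diffeomorphism of $\R$. Hence $\phi$ is bijective. It is a Nash diffeomorphism outside $\{x=s=0\}\subset f^{-1}(0)$.

We have $|\alpha(z)/\alpha(z')-1|\leq2\chi/x^2$. So $y'=y(1+O(|x|))$ if $s^2\geq|x|^9$, while otherwise $y$ and $y'$ are both $O(|x|^{1/2})$. Thus $\phi$ and $\phi^{-1}$ are continuous. Along an analytic arc not contained in $\{x=0\}$, the bounded rational function $\chi$ is analytic. Then $y'$ is meromorphic and bounded, so $\phi$ is arc-analytic. For the inverse, put $\chi':=x^{12}/(x^{12}+s'^2)$. The relation $\chi=\chi'(1+x^{n-12}\chi(1-\chi))$ makes $\chi$ a Nash function of $(x,\chi')$ near $\{0\}\times[0,1]$, and the same argument applies. So $f$ and $h$ are strictly $G$-equivalent.

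Let $(x_1,y_1,z_1,w_1)$ be the coefficient of $t$ in a jet. As $n$ is odd, the jet lies in $A_n(f)$ if and only if $\ord s>n/2$ and $R(x_1,z_1,w_1)\neq0$. In this case $x_1\neq0$, and $\alpha(z)$ has order $2$ if $z_1\neq0$ and order $4$ if $z_1=0$. So, for an integer $c$ depending only on $n$ and $d$, the coefficient of $T^n$ in $Z^G_f$ is
$$u^{-c}\left(\beta^G(\{R\neq0\})+(u^2-1)\,\beta^G(\{R\neq0,\ z=0\})\right).$$
For the zeta functions with signs, replace $R\neq0$ by $R=\pm1$. For $h$, replace $R$ by $R-x^n$, which does not change the first term. In the coordinates $(x,w/x)$, the second set is $\R^*\times(V_1\setminus X)$ for $f$ and $\R^*\times V_1$ for $h$. With signs, it projects bijectively onto $V_1\setminus X$ and $V_1$ respectively. Hence the coefficients of $T^n$ in $Z^G_h-Z^G_f$ and $Z^{G,\pm}_h-Z^{G,\pm}_f$ are
$$u^{-c}(u-1)(u^2-1)\beta^G(X)\qquad\text{and}\qquad u^{-c}(u^2-1)\beta^G(X).$$
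\end{ex}

\begin{prop}
Let $p\in\Z[u^{\pm1}]$. If one of the congruences of Theorem \ref{inv} holds for all representations of $G$ with $p\Lambda_G$ in place of $\Lambda_G$, then $p$ is a unit.
\end{prop}

\begin{proof}
By Example \ref{sharp}, $\beta^G(X)\in p\Lambda_G$ for every algebraic $G$-set $X$. The proof of Proposition \ref{measure} shows that $\Lambda_G$ is generated by the $\beta^G(X_0)$, where $X_0$ is a $G$-stable union of components of a compact nonsingular algebraic $G$-set $X_1$. Choose an invariant polynomial $a$, positive on $X_0$ and negative on $X_1\setminus X_0$. For $i=1,2$, the algebraic set $\{(w,v)\in X_1\times\R^i\mid|v|^2=a(w)\}$ has series $2\beta^G(X_0)$ and $(1+u)\beta^G(X_0)$ respectively. So $2/p$ and $(1+u)/p$ preserve the finitely generated module $\Lambda_G$. They are then integral over $\Z[u^{\pm1}]$, hence belong to it, and $p$ is a unit.
\end{proof}

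We now turn to simple germs. A strict $G$-equivalence restricts to a strict equivalence on the fixed subspace $V^H$ of any subgroup $H$. We have no control on the Jacobian of the restriction, but the congruences require none.

\begin{lem}\label{sign}
Let $f,h$ be strictly $G$-equivalent and singular at $0$. For every subgroup $H\subset G$, their Hessians have the same signature on $V^H$.
\end{lem}

\begin{proof}
After restriction, we may assume that $G$ is trivial. Let $Q$ be the quadratic part of $f$, with $p$ positive and $q$ negative squares. Then $A_2(f)=\{Q\neq0\}\times\R^d$ and $A_2^+(f)=\{Q=1\}\times\R^d$. The nondegenerate projective quadric of type $(p,q)$ has total Betti number $2\min(p,q)$ modulo $2$. By additivity, at $u=1$ we have
$$\frac{\beta(A_2(f))}{u-1}=|p-q|,\qquad\beta(A_2^+(f))=2\min(p,q+1)-2\min(p,q).$$
The second number is nonzero exactly when $p>q$. Both are preserved by Theorem \ref{inv}, and together they determine $p-q$.
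\end{proof}

Let $G=\Z/2\Z$ act on $\R^d$ by changing the sign of $x_1$. Arnold's list of simple invariant germs, up to equivariant analytic equivalence, is recalled in \cite[Theorem 2.1]{P2}. It contains two kinds of normal forms:
\begin{itemize}
\item types $A,D,E$: the germs $\kappa x_1^2+f_0(x_2,\ldots,x_d)$, with $\kappa=\pm1$ and $f_0$ simple;
\item types $B,C,F$: the sum of a nondegenerate quadratic form in the remaining variables and one of
\begin{equation}\label{BCF}
\pm x_1^{2k}\ (k\geq2),\qquad x_1^2x_2\pm x_2^k\ (k\geq3),\qquad\pm x_1^4+x_2^3.
\end{equation}
\end{itemize}
Priziac asked in \cite{P2} whether these germs remain distinct under equivariant blow-Nash equivalence. He separated many of them, and found pairs with equal equivariant zeta functions.

\begin{theo}\label{simple}
Two simple invariant Nash germs are $G$-blow-Nash equivalent via an equivariant blow-Nash isomorphism, in the sense of \cite{P1}, if and only if they are equivariantly Nash equivalent.
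\end{theo}

\begin{proof}
The ``if'' part is in \cite[Section 3]{P2}. For the converse, it suffices by \cite[Section 2]{P2} to find an equivariant analytic equivalence between the two germs $f$ and $h$. Simple germs which are equivalent via a blow-Nash isomorphism are analytically equivalent \cite{F4}. So $f$ and $h$ are analytically equivalent if the action is ignored. All nonsingular invariant germs are equivariantly equivalent, so we may assume that $f$ and $h$ are singular.

Put both germs in normal form. The signature of the Hessian on $\R^d$, minus its signature on $\{x_1=0\}$, is $\kappa$ for the first kind and $0$ for the second. By Lemma \ref{sign}, this number is the same for $f$ and $h$.

If it is $\kappa=\pm1$, then $f=\kappa x_1^2+f_0$ and $h=\kappa x_1^2+h_0$. The uniqueness statement of the splitting lemma shows that $f_0$ and $h_0$ are analytically equivalent. If it is $0$, the same statement shows that the quadratic forms are equivalent, and that so are the residual parts. The germs (\ref{BCF}) are pairwise inequivalent real $ADE$ normal forms, so the residual parts are equal. In both cases $f$ and $h$ are equivariantly analytically equivalent.
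\end{proof}

\end{document}
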